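\documentclass[11pt]{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}

\newenvironment{rk}{\begin{quote}\normalfont\footnotesize{\bf Remark} --}{\end{quote}}
\newenvironment{preuve}{\medbreak\noindent{\bf Proof~---}}{\hfill$\square$\medbreak}

\newcommand{\FF}{\mathbb F}
\newcommand{\RR}{\mathbb R}

\title{From one Cauchy--Schwarz inequality to the third order Weil bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the {\em third order} Weil bound of Hallouin and Perret for the number of rational points of a curve over a finite field. It consists of one Cauchy--Schwarz inequality and of the evaluation of a quadratic polynomial at one point. This evaluation also produces the genus threshold $\sqrt q(q-1)/\sqrt2$. We obtain the bound in its sharp form, deduce the formula originally stated, and check by hand that the sharp form improves on Ihara's bound and is optimal at order three.
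\end{abstract}

\section*{Introduction}

Let $X$ be a smooth, projective, absolutely irreducible curve of genus $g\geq1$ over $\FF_q$, and write $N_k=\sharp X(\FF_{q^k})$. Weil \cite{Weil} proved that $N_1-q-1\leq 2g\sqrt q$. Ihara \cite{Ihara} improved this for large genus by combining the Cauchy--Schwarz inequality with the constraint $N_2\geq N_1$. Hallouin and Perret \cite{HP14} interpreted these two results as the first steps of a hierarchy. Their main explicit result \cite[Theorem~18]{HP14} is the next step, the {\em third order Weil bound}, which also uses $N_3\geq N_1$ and is stated for genus greater than
$$
g_3=\frac{\sqrt q\,(q-1)}{\sqrt2}.
$$

Their proof minimizes a coordinate on a convex set of positive semi-definite Toeplitz matrices. It requires a description of the boundary of this set, a resultant computed by machine to find $g_3$, and a Lagrange multiplier criterion whose sign conditions are verified by further convexity arguments. The hierarchy is developed in \cite{HP19}, where it is related to Oesterl\'e's optimization of Serre's explicit formulae \cite[Chapters~V and~VI]{Serre}. The latter gives another route to the bound, through the construction of an extremal trigonometric polynomial.

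The purpose of this note is to show that no optimization is needed. The idea is the following. One would like to replace $N_2$ and $N_3$ by $N_1$ in a Cauchy--Schwarz inequality. The only obstacle is that $N_2$ occurs inside a square, so that a sign has to be known. If $N_1>q^2+1$, this sign is evident. If $N_1\leq q^2+1$, there is nothing to prove, provided the announced bound is at least $q^2+1$. Evaluating a quadratic polynomial at the corresponding point shows that this is so for $g\geq g_3$.

\medskip

The ingredients are not new. The scheme is Ihara's. The inequality of Lemma~\ref{CS} is the condition $G_3^-\geq0$ of \cite{HP14}. Aubry and Iezzi \cite{AI} used it to bound the number of points of degree two, and Hallouin, Moustrou and Perret \cite[\S3.1]{HMP} wrote its matrix as a sum of rank one matrices indexed by the Frobenius eigenvalues. The value $q^2+1$ is one of the break points in Oesterl\'e's bound. Our contribution is only the direct passage from the inequality to the theorem.

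A word is needed on the statement. The proof in \cite{HP14} ends with a quadratic equation, whose root is also the bound of order three as described in \cite[\S3.1]{HMP}. The closed formula displayed in \cite[Theorem~18]{HP14} does not agree with this root, and gives a weaker bound. We prove both versions.

\medskip

Section~\ref{s_constraints} sets up the inequalities, starting either from Weil's theorem or from the Hodge index theorem. In Section~\ref{s_bounds} we prove the sharp bound (Theorem~\ref{main}), then the displayed formula (Corollary~\ref{printed}). We also recover the comparison with Ihara's bound and the optimality, which are not needed for the proof. Section~\ref{s_questions} contains two questions.

\section{The euclidean and arithmetic constraints}\label{s_constraints}

We use the notation
$$
\alpha=\frac1{\sqrt q},\qquad
w=\frac{\sqrt q\,(q-1)}{g},\qquad
m_k=\frac{q^k+1-N_k}{g\,q^{k/2}},\qquad
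y=-m_1=\frac{N_1-q-1}{g\sqrt q}.
$$
Our aim is an upper bound for $y$. Note that $g\geq g_3$ means $w\leq\sqrt2$, and that $N_1>q^2+1$ means $y>w$. The coordinates of \cite{HP14} are $x_k=m_k/2$.

\subsection{The euclidean constraint}

By Weil's theorem \cite{Weil}, there are real numbers $\theta_1,\dots,\theta_g$ such that
$$
N_k=q^k+1-2q^{k/2}\sum_{j=1}^g\cos k\theta_j,
\qquad\text{that is}\qquad
m_k=\frac2g\sum_{j=1}^g\cos k\theta_j,
$$
for every $k\geq1$.

\begin{lem}\label{CS}
We have $2+m_1\geq0$ and
\begin{equation}\label{eq_CS}
(m_1+m_2)^2\leq(2+m_1)(2+m_3).
\end{equation}
\end{lem}

\begin{preuve}
Consider the vectors of $\RR^g$ with coordinates $u_j=2\cos(\theta_j/2)$ and $v_j=2\cos(3\theta_j/2)$. Then
$$
u_j^2=2+2\cos\theta_j,\qquad
v_j^2=2+2\cos3\theta_j,\qquad
u_jv_j=2\cos\theta_j+2\cos2\theta_j.
$$
Hence $\|u\|^2=g(2+m_1)$, $\|v\|^2=g(2+m_3)$ and $\langle u,v\rangle=g(m_1+m_2)$. Apply the Cauchy--Schwarz inequality.
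\end{preuve}

\begin{rk}
One may instead start, as in \cite{HP14}, from the Hodge index theorem \cite[V.1.9]{Hartshorne} on $X\times X$. Let $H=X\times\{*\}$, $V=\{*\}\times X$, and let $\Gamma^k$ be the graph of the $k$-th iterate of the Frobenius morphism $F$. The classes $\gamma^k=(\Gamma^k-H-q^kV)/\sqrt{gq^k}$ are orthogonal to the ample class $H+V$, so the opposite of the intersection pairing is a scalar product on their span. The projection formula for $F^k\times\mathrm{Id}$ gives $\Gamma^k\cdot\Gamma^{k+i}=q^k\,\Gamma^0\cdot\Gamma^i=q^kN_i$, where $N_0=2-2g$. Thus $\langle\gamma^k,\gamma^{k+i}\rangle=m_i$, with $m_0=2$. Lemma~\ref{CS} follows on taking $u=\gamma^1+\gamma^2$ and $v=\gamma^0+\gamma^3$.
\end{rk}

\subsection{Ihara constraints}

Since $N_k\geq N_1=q+1+g\sqrt q\,y$, we have
$$
m_2\leq\frac{q-1}{g}-\frac{y}{\sqrt q}
\qquad\text{and}\qquad
m_3\leq\frac{q^2-1}{g\sqrt q}-\frac yq .
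$$
In terms of $w$, these inequalities read
\begin{equation}\label{eq_Ihara}
m_2\leq-\alpha(y-w)
\qquad\text{and}\qquad
m_3\leq w-\alpha^2(y-w).
\end{equation}

\section{Weil bound of order three}\label{s_bounds}

\subsection{The sharp bound}

Consider the polynomial
\begin{equation}\label{eq_R}
R(T)=\bigl(T+\alpha(T-w)\bigr)^2-(2-T)\bigl(2+w-\alpha^2(T-w)\bigr).
\end{equation}
It expands as $R(T)=(1+2\alpha)T^2+2BT-C$, where
$$
B=1+\alpha^2+\tfrac12(1-2\alpha-\alpha^2)\,w,
\qquad
C=4+2(1+\alpha^2)\,w-\alpha^2w^2 .
$$
The equation $R(-2x_1)=0$ is the one reached at the end of the proof of \cite[Theorem~18]{HP14}.

\begin{theo}\label{main}
Suppose that $g\geq g_3$. Then the roots of $R$ are real, and the larger one $\rho$ satisfies $\rho\geq w$ and
$$
\boxed{\;
\sharp X(\FF_q)-q-1\;\leq\;\rho\,g\sqrt q
\;=\;\frac{\sqrt{B^2+(1+2\alpha)C}-B}{1+2\alpha}\;g\sqrt q .
\;}
$$
\end{theo}

\begin{preuve}
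The leading coefficient of $R$ is positive, and
$$
R(w)=w^2-(2-w)(2+w)=2(w^2-2)\leq0 .
$$
Hence the roots are real and $\rho\geq w$. We have to show that $y\leq\rho$, which is clear if $y\leq w$. If $y>w$, then \eqref{eq_Ihara} gives $-(m_1+m_2)\geq y+\alpha(y-w)>0$. By Lemma~\ref{CS} and \eqref{eq_Ihara} again,
$$
\bigl(y+\alpha(y-w)\bigr)^2\leq(m_1+m_2)^2\leq(2-y)(2+m_3)\leq(2-y)\bigl(2+w-\alpha^2(y-w)\bigr).
$$
This says that $R(y)\leq0$, so $y\leq\rho$.
\end{preuve}

\begin{rk}
The same argument proves the boxed inequality as soon as $g\geq g_2=\sqrt q(\sqrt q-1)/2$. It suffices to test $R$ at the zero $y_0=2g_2/g$ of $T+\alpha(T-w)$ instead of at $w$. Indeed $y_0\leq2$ and $y_0<w$, so that $R(y_0)\leq0$.
\end{rk}

\subsection{The formula stated by Hallouin and Perret}

Curves play no part in what follows: we only compare $\rho$ with other numbers. Assume that $g\geq g_3$ and put $e=\alpha(\rho-w)$, so that $0\leq e<\rho$. Since $R(w)\leq0<R(2)$ and $w<2$, we have $\rho<2$. The equation $R(\rho)=0$ therefore gives
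\begin{equation}\label{eq_rho}
(\rho+e)^2=(2-\rho)(2+w-\alpha e)\leq(2-\rho)(2+w)\leq4-\rho^2 .
\end{equation}

\begin{cor}[{\cite[Theorem~18]{HP14}}]\label{printed}
If $g\geq g_3$, then
$$
\sharp X(\FF_q)-q-1\leq
\left(\sqrt{a(q)+\frac{b(q)}g+\frac{c(q)}{g^2}}-1+\frac1q+\frac{d(q)}g\right)g\sqrt q,
$$
where
\begin{align*}
a(q)&=5+\frac8{\sqrt q}-\frac1{q^2},
&b(q)&=\frac{q-1}{q\sqrt q}\bigl(q^2-4q\sqrt q+2q+4\sqrt q-1\bigr),\\
d(q)&=\frac{2\sqrt q\,(q-1)^2}{q},
&c(q)&=\frac{q-1}{4q}\bigl(q^3-5q^2-8q\sqrt q-5q-8\sqrt q+1\bigr).
\end{align*}
\end{cor}

\begin{preuve}
We show that $\sqrt{5-2w^2}-1+w$ lies between $\rho$ and the factor in parentheses. By \eqref{eq_rho} we have $\rho^2+2\rho\leq4+2w-\rho w$. As $\rho\geq w$, it follows that
$$
(\rho+1-w)^2\leq5-3\rho w+w^2\leq5-2w^2,
$$
which is the first comparison.

For the second, we use $\alpha^2\leq\frac12$ and $w^2\leq2$. These give $4\alpha+8\alpha^2+5\alpha^3+8\alpha^4\leq3+4+2+2=11$, and
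\begin{align*}
a(q)+\frac{b(q)}g
&=5+8\alpha-\alpha^4+\bigl((1-2\alpha-\alpha^2)^2-2\alpha^4\bigr)w
\;\geq\;5+8\alpha-4\alpha^4\;\geq\;5+6\alpha,\\
\frac{c(q)}{g^2}
&=\frac{1-\alpha^2+\alpha^6-\alpha(4\alpha+8\alpha^2+5\alpha^3+8\alpha^4)}{4(1-\alpha^2)}\,w^2
\;\geq\;-\frac{11}2\,\alpha w^2,\\
\frac{d(q)}g&=2(1-\alpha^2)\,w\;\geq\;w .
\end{align*}
Since $6\alpha\geq3\alpha w^2$, the radicand is at least $5-\frac52\alpha w^2\geq5-2w^2>0$. The second comparison follows, and Theorem~\ref{main} concludes the proof.
\end{preuve}

\begin{rk}
The two forms can be far apart. For $q=g=3$ one finds $\rho=4/3$, so that Theorem~\ref{main} gives $N_1\leq10$, the value in the numerical table of \cite{HP14}. Ihara's bound gives $N_1\leq11$, and Corollary~\ref{printed} only gives $N_1\leq23$.
\end{rk}

\subsection{Comparison with Ihara's bound, and optimality}

Ihara's bound is
$$
N_1-q-1\leq\frac{\sqrt{(8q+1)g^2+4q(q-1)g}-g}{2}=\sigma\,g\sqrt q,
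$$
where $\sigma$ is the positive root of $I(T)=T^2+\alpha(T-w)-2$.

\begin{prop}
If $g>g_3$, then $\rho<\sigma$.
\end{prop}

\begin{preuve}
Here $R(w)<0$, so $e>0$, and \eqref{eq_rho} gives $\rho^2+\rho e<2$. We claim that $I(\rho)=\rho^2+e-2$ is negative. If $\rho\geq1$, this follows from the preceding inequality. If $\rho<1$, it follows from $e<\rho<1$. Hence $\rho<\sigma$.
\end{preuve}

The proof in \cite{HP14} also shows that nothing better can be extracted from the Gram matrix of $\gamma^0,\dots,\gamma^3$ and the Ihara constraints. This can be verified directly.

\begin{prop}
Let $g\geq g_3$. Consider the real triples $(m_1,m_2,m_3)$ that satisfy \eqref{eq_Ihara} with $y=-m_1$, and for which the symmetric Toeplitz matrix with first row $(2,m_1,m_2,m_3)$ is positive semi-definite. The minimum of $m_1$ on this set is $-\rho$.
\end{prop}

\begin{preuve}
Let $\varepsilon_0,\dots,\varepsilon_3$ be the standard basis of $\RR^4$. In the basis formed by $(\varepsilon_0\pm\varepsilon_3)/\sqrt2$ and $(\varepsilon_1\pm\varepsilon_2)/\sqrt2$, the Toeplitz matrix splits into the two blocks
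$$
M_\pm=\begin{pmatrix}2\pm m_3&m_1\pm m_2\\ m_1\pm m_2&2\pm m_1\end{pmatrix}.
$$
If $M_+$ is positive semi-definite, then the conclusions of Lemma~\ref{CS} hold, and the proof of Theorem~\ref{main} gives $m_1\geq-\rho$.

Conversely, the triple $(-\rho,\,-e,\,w-\alpha e)$ satisfies \eqref{eq_Ihara} with equality. The lower right entries $2\mp\rho$ of its two blocks are positive. Moreover $\det M_+=-R(\rho)=0$, and
$$
\det M_-=(2-w+\alpha e)(2+\rho)-(\rho-e)^2\geq(2-\rho)(2+\rho)-\rho^2\geq0
$$
by \eqref{eq_rho}. Both blocks are thus positive semi-definite.
\end{preuve}

\section{Questions}\label{s_questions}

\begin{enumerate}
\item For $g>g_3$, equality in Theorem~\ref{main} forces $N_1=N_2=N_3$ and the proportionality of the vectors $u$ and $v$ of Lemma~\ref{CS}. For which pairs $(q,g)$ does such a curve exist?
\item At order four, the block $M_+$ is replaced by a matrix of size three. Can the signs needed to substitute $N_1$ for $N_2$, $N_3$ and $N_4$ still be read off from a single evaluation, without Oesterl\'e's trigonometric parametrization?
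\end{enumerate}

\end{document}
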